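\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dq}{\overline{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{A short proof of Schedler's quantization theorem\\ for necklace Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{S}, Schedler quantizes the necklace Lie bialgebra of a quiver by
a Hopf algebra of links which has the PBW property. We give a short,
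self-contained proof of this theorem, valid over any commutative ring. One
identity of Wick type shows that the coproduct is well defined, and also
gives the PBW isomorphism and its inverse in closed form. The antipode
axiom comes from a recursion which lowers the top arrow of a necklace.
\end{abstract}

\section{Introduction}
\subsection{Background and overview}
Ginzburg \cite{G} and Bocklandt and Le Bruyn \cite{BL} define a Lie
bracket on the span $L$ of the cyclic paths in a double quiver. In
\cite{S}, Schedler adds a cobracket and, following Turaev's skein
quantization \cite{T}, constructs an algebra $A$ over $\C[\h]$ by giving
heights to the arrows. His theorem is that $A$ is a Hopf algebra with an
explicit involutive antipode, that it quantizes $L$, and that it has the
PBW property.

Three parts of the proof in \cite{S} are long. The PBW property is proved
by applying the Diamond Lemma to an auxiliary module of labeled links, and
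then descending to $A$, where periodic and repeated necklaces need a
separate argument. Compatibility of the coproduct with the relations is a
case analysis of colorings. The antipode is identified by expanding it
completely and comparing the result with an alternating sum over all
iterated coproducts. There is a second route to PBW, indicated in \cite{S}
and \cite[\S2.3]{GS1}, which combines the PBW theorem for Weyl algebras
with the asymptotic injectivity of the trace representations. Ginzburg and
Schedler \cite{GS1,GS2} also rebuild the bialgebra from Moyal-type
formulas, but they rely on \cite{S} for the antipode axiom. More recently,
Chen, Huang, Liu and Zhang \cite{CHLZ} carry out Schedler's construction
with two parameters, and Karuo and Tsuji \cite{KT} relate it to HOMFLYPT
skein algebras.

In this paper we replace the three long arguments. We let the constants in
the relations of $A$ vary, and show that a sum over matchings carries one
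set of relations to another (Lemma \ref{wick}). Making all the constants
zero proves PBW. Making some of them zero, in a two-colored copy of the
quiver, produces the coproduct. For the antipode, we compute the coproduct
of a necklace with increasing heights, and find that the antipode axiom is
just the rule for reversing those heights (Lemma \ref{reverse}). No
confluence argument or invariant theory is needed, and no outside result
is used, not even the Jacobi identity for $L$ or the classical PBW theorem.

Several ingredients are borrowed. Lemma \ref{wick} is a necklace version
of Wick's theorem \cite{W}, in the form Bourbaki uses to compare the
Clifford algebras of different quadratic forms \cite[\S9]{Bo}; see
\cite{E} for a recent use of matchings in a PBW theorem. Sums over
matchings of necklaces appear in \cite{S,GS1,GS2}, and the closest
precursor of our lemma is the reordering formula in \cite[\S2.3]{GS1}. Our
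factorization of the coproduct imitates the Harish-Chandra homomorphism.
Testing the antipode on necklaces with increasing heights is also the
first step of \cite[\S3.9]{S}. Finally, the arguments in Sections
\ref{bialg}, \ref{quant} and \ref{reps} were already short. They are
essentially those of \cite{S}, and are included to make the proof complete.

Section \ref{lie} recalls the Lie bialgebra. Section \ref{hopf} defines
$A$ and proves that it is a Hopf algebra quantizing $L$ (Theorem
\ref{main}). Section \ref{pbws} proves the PBW property (Theorem
\ref{pbw}). References to \cite{S} follow the arXiv version.

\section{The necklace Lie bialgebra $L$}\label{lie}
\subsection{Definition of the bracket and cobracket}
Fix a commutative ring $k$; in \cite{S}, $k=\C$. Let $Q$ be any quiver,
identified with its set of arrows. Its double $\dq$ has, besides each
$e\in Q$, a reversed arrow $e^*$, and we put $e^{**}=e$. An arrow $a$ goes
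from $a_s$ to $a_t$. Paths are read from left to right, and there is a
trivial path at each vertex. Set
\[
\omega(e)=1,\qquad \omega(e^*)=-1\qquad (e\in Q).
\]

A {\sl necklace} is a closed path in $\dq$, possibly trivial, taken up to
rotation. Let $L$ be the free $k$-module on the necklaces. For closed
paths $x,y$, define
\begin{equation}\label{brdef}
\{x,y\}=\sum_{\substack{x=uau'\\ y=va^*v'}}\omega(a)\,u'uv'v,\qquad
\delta_0(x)=\sum_{x=uava^*u'}\omega(a)\,uu'\ot v,\qquad
\delta=\delta_0-\tau\delta_0 .
\end{equation}
Here $a$ is an arrow, $u,u',v,v'$ are paths, and $\tau$ exchanges the
tensor factors. Both $\{x,y\}\in L$ and $\delta(x)\in L\ot L$ are
unchanged by rotating $x$ or $y$.

\subsection{The Lie bialgebra identities}
Write $\br$ for the bracket, and $\Alt$ for the sum of the three cyclic
permutations of a triple tensor. To say that $L$ is an involutive Lie
bialgebra means that $\br$ is a Lie bracket and that
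\begin{equation}\label{lieids}
\begin{gathered}
\Alt(\delta\ot1)\delta=0,\qquad \br\circ\delta=0,\\
\delta\{x,y\}=\{\delta(x),\,y\ot1+1\ot y\}+\{x\ot1+1\ot x,\,\delta(y)\}.
\end{gathered}
\end{equation}
We do not assume these facts. They will be read off from $A$ in Section
\ref{quant}.

\section{The Hopf algebra $A$}\label{hopf}
\subsection{Definition of the algebra}\label{defA}
A {\sl link} $X$ is a finite family of necklaces together with a total
order, called {\sl height}, on all the occurrences of arrows in it. Links
are taken up to isomorphism. We draw each necklace as an oriented circle,
called a {\sl component}, with one {\sl bead} $p$ for each occurrence of
an arrow $a_p$. The number of components, trivial ones included, is $\#X$.
The beads divide the circles into {\sl arcs}, each labeled by a vertex; a
trivial necklace is a single arc. The arcs entering and leaving $p$ are
denoted $p^-$ and $p^+$.

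Let $\tilde A$ be the free $k[\h]$-module on the links. It is an algebra:
$XY$ is the disjoint union, with the beads of $Y$ above those of $X$, and
$1$ is the empty link.

A {\sl chord} is a pair of beads $p<q$ with $a_q=a_p^*$. To {\sl cut} it,
delete $p$ and $q$, and join $p^-$ to $q^+$ and $q^-$ to $p^+$. The other
beads keep their order. A cut splits a component in two if $p$ and $q$ lie
on the same component, and merges two components otherwise. A
{\sl matching} is a set $M$ of disjoint chords, possibly empty. Let $X_M$
be the link obtained by cutting all of them. If they are cut one at a
time, in any order, then the number of splits is
\[
s(M)=\tfrac12\bigl(|M|+\#X_M-\#X\bigr),
\]
since the numbers of splits and merges have sum $|M|$ and difference
$\#X_M-\#X$. Put $X/M=\h^{s(M)}X_M$. Treating powers of $\h$ as scalars,
we have
\begin{equation}\label{trans}
(X/M)/N=X/(M\sqcup N)
\end{equation}
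for every matching $N$ of $X_M$. We write $X/pq$ when $M$ is a single
chord, and set $X/pq=0$ if $a_q\neq a_p^*$.

Suppose that $q$ is immediately above $p$, and let $X'$ be $X$ with these
two heights exchanged. Define
\begin{equation}\label{rel}
r_\omega(X;p,q)=X-X'-\omega(a_p)\,X/pq .
\end{equation}
These elements span a two-sided ideal of $\tilde A$, and Schedler's
algebra $A$ is the quotient. More generally, any function
$\lambda:\dq\to k$ with $\lambda(a^*)=-\lambda(a)$ gives relations
$r_\lambda$ and a quotient $A(\lambda)$, so that $A=A(\omega)$.

For a closed path $w$, let $w\up$ and $w\dn$ be the one-component links
whose heights increase and decrease, respectively, along $w$. By
\eqref{rel}, permuting the heights of a link changes its class in $A$ by
a combination of links with fewer beads. By induction on the number of
beads, the elements $w\up$ generate the $k[\h]$-algebra $A$.

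\subsection{The coproduct and the antipode}
An {\sl $n$-coloring} of $X$ is a matching $M$ together with a function
$c$ from the arcs of $X$ to $\{1,\dots,n\}$, such that $c(p^-)=c(p^+)$ at
each unmatched bead, and
\begin{equation}\label{col}
c(p^-)=c(q^+)<c(p^+)=c(q^-)\qquad\text{for each chord $p<q$ of $M$.}
\end{equation}
Each component of $X_M$ then has a single color. Let $X^i$ be the link
formed by the components of color $i$. For any function $g:\dq\to k$, let
$g(M)$ be the product of the $g(a_p)$ over the {\sl lower} beads $p$ of
the chords of $M$. With tensor products over $k[\h]$, define
\begin{equation}\label{cop}
\Delta_n(X)=\sum_{n\text{-colorings }(M,c)}\omega(M)\,\h^{s(M)}\,
X^1\ot\cdots\ot X^n,\qquad \Delta=\Delta_2 .
\end{equation}
Let $\epsilon$ be $1$ on the empty link and $0$ on all others. Finally,
let $\overline X$ be $X$ with its order reversed, and put
\begin{equation}\label{anti}
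S(X)=(-1)^{\#X}\,\overline X .
\end{equation}

\begin{thm}[Schedler, for $k=\C$]\label{main}
The maps $\Delta,\epsilon,S$ descend to $A$ and make it a Hopf algebra
over $k[\h]$ with $S^2=\Id$. The module $L$ is an involutive Lie
bialgebra, and $A$ quantizes it: $A$ is free over $k[\h]$, there is an
isomorphism of Hopf algebras $A/\h A\cong U(L)$, and
\begin{equation}\label{qc}
\h^{-1}\bigl(\Delta(X)-\tau\Delta(X)\bigr)\equiv\delta(x)\pmod{\h}
\end{equation}
whenever $X\in A$ lifts $x\in L$.
\end{thm}

\begin{rem}
The exponent of $\h$ printed in \cite[\S3.2]{S} omits the trivial
components and has the opposite sign on $\#X_M-\#X$; it need not be an
integer. We use the corrected exponent, as does \cite{CHLZ}. The sign in
\eqref{anti} is the one described in words in \cite[\S3.3]{S}.
\end{rem}

\subsection{Changing the relations}
For any function $g:\dq\to k$, define a $k[\h]$-linear map
$W_g:\tilde A\to\tilde A$ by summing over all matchings:
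\[
W_g(X)=\sum_M g(M)\,X/M .
\]

\begin{lemma}\label{wick}
Let $\lambda'(a)=\lambda(a)-g(a)+g(a^*)$. Then $W_g$ induces an
isomorphism of $k[\h]$-modules $A(\lambda)\to A(\lambda')$, whose inverse
is induced by $W_{-g}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{key}
W_g\,r_\lambda(X;p,q)=\sum_{M\text{ avoiding }p,q}g(M)\;r_{\lambda'}(X/M;p,q).
\end{equation}
The links $X$ and $X'$ have the same matchings. Since $p$ and $q$ have
adjacent heights, every chord other than $pq$ has the same lower bead in
both. If a matching pairs $p$ or $q$ with a third bead, then cutting it
removes the only difference between $X$ and $X'$, so its two terms in
$W_g(X-X')$ cancel. The remaining matchings are the $M$ that avoid $p$ and
$q$ and, if $pq$ is a chord, the matchings $M\sqcup\{pq\}$. In that case
these $M$ are also the matchings of $X/pq$. By \eqref{trans}, the total
contribution belonging to $M$ is
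\[
g(M)\Bigl(X/M-X'/M+\bigl(g(a_p)-g(a_p^*)-\lambda(a_p)\bigr)(X/M)/pq\Bigr).
\]
This proves \eqref{key}. Hence $W_g$ induces a map
$A(\lambda)\to A(\lambda')$, and likewise $W_{-g}$ induces a map back. By
\eqref{trans} again,
\[
W_fW_g(X)=\sum_M\ \sum_{N\subset M}g(N)f(M\setminus N)\,X/M=W_{f+g}(X).
\]
Since $W_0=\Id$, the two maps are inverse to each other.
\end{proof}

\subsection{The coproduct is well defined}\label{wd}
Let $Q_2$ be the quiver with vertices $(v,i)$ and arrows
$e_{ij}:(e_s,i)\to(e_t,j)$, where $v$ is a vertex of $Q$, $e\in Q$, and
$i,j\in\{1,2\}$. The arrows of its double are the $a_{ij}$ with
$a\in\dq$, where $(a_{ij})^*=(a^*)_{ji}$ and $\omega(a_{ij})=\omega(a)$. A
link for $Q_2$ is a pair $(X,c)$, where $X$ is a link for $Q$ and $c$ is an
arbitrary function from its arcs to $\{1,2\}$: the bead $p$ carries
$(a_p)_{c(p^-)c(p^+)}$. Write $A_2(\lambda)$ for the algebras attached to
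$Q_2$. We will factor $\Delta$ as
\[
A\xrightarrow{\ \kappa\ }A_2(\omega)\xrightarrow{\ W_g\ }A_2(\omega')
\xrightarrow{\ P\ }A\ot A .
\]

Put $\kappa(X)=\sum_c(X,c)$. A chord $pq$ of $X$ is a chord of $(X,c)$
exactly when $c(p^-)=c(q^+)$ and $c(q^-)=c(p^+)$, that is, when $c$ is a
function on the arcs of the cut link. So $\kappa(X/pq)=\sum_c(X,c)/pq$,
and $\kappa$ takes each relation to a sum of relations.

Next, put $g(a_{12})=\omega(a)$, and let $g$ vanish on the other arrows.
Lemma \ref{wick} gives the second map, with
\[
\omega'(a_{ii})=\omega(a),\qquad \omega'(a_{12})=\omega'(a_{21})=0 .
\]

Finally, call a bead {\sl mixed} if it carries some $a_{12}$ or $a_{21}$.
Let $P$ kill the links that have a mixed bead, and send any other link to
the tensor product of its parts of colors $1$ and $2$. Consider a relation
$r_{\omega'}(Y;p,q)$. If $Y$ has a mixed bead, then so does each nonzero
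term, because cuts at mixed beads have coefficient zero. Otherwise, $P$
sends the relation to zero if $p$ and $q$ have different colors, and to a
relation in one tensor factor if they have the same color. So $P$ is well
defined.

A pair $(M,c)$ contributes to $PW_g\kappa(X)$ when $M$ is a matching of
$(X,c)$, each of its lower beads carries some $a_{12}$, and no unmatched
bead is mixed. This is the definition of a $2$-coloring, and the
contribution is the one in \eqref{cop}. Thus $\Delta=PW_g\kappa$ is defined
on $A$.

\subsection{Coassociativity and the bialgebra condition}\label{bialg}
Let $(M,c)$ be a $3$-coloring of $X$, and let $N\subset M$ consist of the
chords at which color $3$ occurs. Identifying colors $1$ and $2$ gives a
$2$-coloring of $X$ with matching $N$, and $(M\setminus N,c)$ is a
$2$-coloring of the resulting first tensor factor. Conversely, any two
such $2$-colorings come from exactly one $3$-coloring. The coefficients
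agree by \eqref{trans}, so $(\Delta\ot1)\Delta=\Delta_3$. Identifying
colors $2$ and $3$ instead gives $(1\ot\Delta)\Delta=\Delta_3$.

For a $2$-coloring of a product $XY$, the sum of $c(p^+)-c(p^-)$ over the
beads of $X$ is zero, since it telescopes around each circle. Unmatched
beads and chords within $X$ contribute $0$. A chord between $X$ and $Y$
contributes $1$, because its lower bead is in $X$. So there are no such
chords, and the colorings of $XY$ are the pairs of colorings of $X$ and
$Y$. Hence $\Delta(XY)=\Delta(X)\Delta(Y)$, and clearly $\Delta(1)=1\ot1$.

The empty link occurs in no relation, so $\epsilon$ is an algebra map on
$A$. It is a counit, because $X^1$ or $X^2$ is empty only when $c$ is
constant, and then $M$ is empty. Thus $A$ is a bialgebra.

\subsection{Proof of the antipode identities}\label{antis}
A cut changes the parity of $\#X$, and $\omega(a^*)=-\omega(a)$. Therefore
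$S\,r_\omega(X;p,q)=(-1)^{\#X}r_\omega(\overline X;q,p)$, and $S$ descends
to an anti-automorphism of $A$ with $S^2=\Id$.

A {\sl splitting} $F$ of a path $w$ is a factorization
\[
w=u_0\,(b_1v_1b_1^*)\,u_1\cdots(b_mv_mb_m^*)\,u_m,\qquad m\geq0,
\]
where the $b_i$ are arrows and the $u_i,v_i$ are paths, possibly trivial.
The $v_i$ are then closed, and $u_F=u_0\cdots u_m$ is a path with the same
ends as $w$. Put $\omega(F)=\omega(b_1)\cdots\omega(b_m)$.

\begin{lemma}\label{reverse}
For a closed path $w$, we have, summing over its splittings,
\begin{align}
\Delta(w\up)&=1\ot w\up+\sum_F\h^m\omega(F)\;u_F\up\ot v_1\up\cdots v_m\up,
\label{copw}\\
w\dn&=\sum_F(-\h)^m\omega(F)\;u_F\up\,v_m\dn\cdots v_1\dn .\label{revw}
\end{align}
\end{lemma}

\begin{proof}
Take a $2$-coloring of $w\up$ and read $w$ from left to right, that is,
upward. The color rises at the lower bead of each chord, falls at the
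upper bead, and changes nowhere else. With only two colors, lower and
upper beads must alternate, and the first is a lower one. It follows that
the first two matched beads form a chord, then the next two, and so on. So
the colorings with $M\neq\emptyset$ correspond to the splittings with
$m\geq1$, where $u_F$ has color $1$ and the $v_i$ have color $2$. All $m$
cuts are splits. The empty matching gives $1\ot w\up$ and the term $m=0$.
This proves \eqref{copw}.

For any paths $u,w$ with $uw$ closed, let $\langle u\mid w\rangle$ be the
link on $uw$ whose heights increase along $u$ and decrease along $w$, with
all of $w$ above $u$. If $b$ is an arrow, then it is the top bead of
$\langle u\mid bw\rangle$. Use \eqref{rel} to lower it past the beads of
$w$, one at a time. When it reaches a bead $b^*$, say with $w=vb^*w'$, the
beads of $v$ lie above all the others. Hence
\begin{equation}\label{rec}
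\langle u\mid bw\rangle=\langle ub\mid w\rangle
-\h\,\omega(b)\sum_{w=vb^*w'}\langle u\mid w'\rangle\,v\dn .
\end{equation}
In a splitting of $bw$, the first arrow either belongs to $u_0$ or is
$b_1$. These two cases correspond to the two terms of \eqref{rec}. By
induction on the length of $w$, we obtain
\[
\langle u\mid w\rangle=\sum_{F\text{ a splitting of }w}
(-\h)^m\omega(F)\,(uu_F)\up\,v_m\dn\cdots v_1\dn .
\]
Taking $u$ trivial gives \eqref{revw}.
\end{proof}

Apply $1\ot S$ to \eqref{copw} and multiply the two factors. By
\eqref{revw}, the result is $-w\dn+w\dn=0$. In Sweedler's notation, this
says that
\begin{equation}\label{ax}
\textstyle\sum z_{(1)}S(z_{(2)})=\epsilon(z)1
\end{equation}
for $z=w\up$. The solutions of \eqref{ax} form a subalgebra, since
$\Delta$ and $\epsilon$ preserve products and $S$ reverses them. So
\eqref{ax} holds on all of $A$.

Exchanging the two colors is a bijection from the $2$-colorings of $X$ to
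those of $\overline X$. It multiplies $\omega(M)$ by
$(-1)^{|M|}=(-1)^{\#X_M-\#X}$, so $\Delta S=(S\ot S)\tau\Delta$. Thus
\eqref{ax} for $S(z)$ reads $\sum S(z_{(2)})z_{(1)}=\epsilon(z)1$.
Applying $S$ gives the other antipode identity,
$\sum S(z_{(1)})z_{(2)}=\epsilon(z)1$.

\subsection{The classical limit}\label{quant}
Here we use Corollary \ref{basis} below, whose proof depends only on Lemma
\ref{wick}. In particular, $A$ and its tensor powers are free over $k[\h]$.

By \eqref{rel}, all choices of heights on a single necklace give the same
element of $A/\h A$. This defines a linear map $\iota:L\to A/\h A$. Moving
each bead of one necklace past each bead of another gives
\[
\iota(x)\iota(y)-\iota(y)\iota(x)=\iota\{x,y\}.
\]
Choose a total order on the necklaces. By Corollary \ref{basis}, the
ordered monomials in their images form a basis of $A/\h A$. So $\iota$
embeds $L$ as a direct summand, and $\br$ is a Lie bracket. The induced map
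$U(L)\to A/\h A$ takes the ordered monomials, which span $U(L)$, to a
basis. It is therefore an isomorphism. By \eqref{copw},
\[
\Delta(w\up)\equiv w\up\ot1+1\ot w\up+\h\,\delta_0(w)\pmod{\h^2}.
\]
Hence the elements of $L$ are primitive in $A/\h A$, and our isomorphism
is one of Hopf algebras. Since $U(L)$ is cocommutative,
$D=\h^{-1}(\Delta-\tau\Delta)$ is a well-defined $k[\h]$-linear map
$A\to A\ot A$. By the last display, its reduction modulo $\h$ restricts to
$\delta$ on $L$. This is \eqref{qc}.

The identities \eqref{lieids} now follow in the standard way
(cf.~\cite{D}). Let $\mu$ be the product of $A$. Then
\[
\Alt(D\ot1)D=0,\qquad D[X,Y]=[DX,\Delta Y]+[\tau\Delta X,DY],\qquad
\mu(1\ot S)D=0 .
\]
After clearing powers of $\h$, the first equation follows from
coassociativity and the second from the multiplicativity of $\Delta$. The
third is the difference between \eqref{ax} and its image under $S$. Now
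reduce modulo $\h$ and restrict to $L$. The first two equations become the
co-Jacobi and cocycle identities. Since $S=-\Id$ on $L$, the third becomes
$\br(\delta_0(x))=0$, and so $\br(\delta(x))=2\,\br(\delta_0(x))=0$. This
completes the proof of Theorem \ref{main}.

\subsection{Representations by differential operators}\label{reps}
The representations of \cite[\S3.4]{S} play no part in the proof, but they
are checked in the same way as $\kappa$. Let $k=\C$ and fix a dimension
vector $\mathbf d=(d_v)$. For $e\in Q$, let $[e]_{ij}$ be the matrix
coordinates on $\mathrm{Rep}_{\mathbf d}(Q)$, where $i\leq d_{e_s}$ and
$j\leq d_{e_t}$, and put $[e^*]_{ji}=-\partial/\partial[e]_{ij}$. With this
sign, the commutator of $[a]_{ij}$ with $[a^*]_{ji}$ is $\omega(a)$, and
all other pairs commute. Set $\rho(\h)=1$ and
\[
\rho(X)=\sum_c\ \prod_p\,[a_p]_{c(p^-)c(p^+)} .
\]
Here $c$ gives each arc labeled $v$ an index in $\{1,\dots,d_v\}$, and the
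factors are written in order of increasing height. Clearly
$\rho(XY)=\rho(X)\rho(Y)$. A term of $\rho(X-X')$ survives only if $pq$ is a
chord and $c$ is a function on the arcs of the cut link, and these terms
add up to $\omega(a_p)\rho(X/pq)$. So $\rho$ is a homomorphism from $A$ to
the polynomial differential operators on $\mathrm{Rep}_{\mathbf d}(Q)$. It
sends $(a_1\cdots a_n)\up$ to $\mathrm{tr}([a_1]\cdots[a_n])$, and thus
quantizes the trace map of \cite{G}.

\section{The PBW property for $A$}\label{pbws}
Let $\pi:\tilde A\to\Sym(L)[\h]$ be the map which forgets the heights,
sending a link to the product of its necklaces.

\begin{thm}\label{pbw}
There is an isomorphism of $k[\h]$-modules
\[
\Phi:A\longrightarrow\Sym(L)[\h],\qquad \Phi(X)=\sum_M\pi(X/M),
\]
where $M$ runs over the matchings of $X$ whose lower beads all carry
arrows of $Q$.
\end{thm}

\begin{cor}[Schedler, for $k=\C$]\label{basis}
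For each monomial $y$ in the necklaces, choose any link $X_y$ with
$\pi(X_y)=y$. Then the $X_y$ form a basis of $A$ over $k[\h]$. Moreover,
if $A$ is filtered by the number of beads, then $\pi$ induces an
isomorphism $\mathrm{gr}\,A\cong\Sym(L)[\h]$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{pbw} and Corollary \ref{basis}]
Let $g(e)=1$ and $g(e^*)=0$ for $e\in Q$. Then $g(a)-g(a^*)=\omega(a)$, so
Lemma \ref{wick} gives an isomorphism $W_g:A\to A(0)$. The relations of
$A(0)$ say exactly that heights may be permuted, so $\pi$ identifies
$A(0)$ with $\Sym(L)[\h]$. The composite is $\Phi$.

Both $W_g$ and its inverse $W_{-g}$ send a link to itself plus links with
fewer beads. So $\Phi$ is an isomorphism of filtered modules, and
$\mathrm{gr}\,\Phi$ is induced by $\pi$. The $X_y$ therefore give a basis
of $\mathrm{gr}\,A$, and hence of $A$.
\end{proof}

\begin{rem}
Corollary \ref{basis} is the content of Theorem 4.1 and Corollary 4.2 of
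\cite{S}. The former is worded as saying that $\pi$ descends to $A$. As in
its proof there, this must be understood on $\mathrm{gr}\,A$, because
$\pi$ does not kill the last term of \eqref{rel}. The map $\Phi$ supplies
the lower-order terms needed on $A$ itself.
\end{rem}

\begin{rem}
One may give each merge a weight $t$, replacing $\h^{s(M)}$ by
$\h^{s(M)}t^{|M|-s(M)}$ throughout. Then \eqref{trans} still holds, and
only splits occur in Lemma \ref{reverse}. So the proofs of the Hopf algebra
axioms and of the PBW property apply without change over $k[\h,t]$. This
covers the two-parameter algebra of \cite{CHLZ} and, for $t=\h$, the
algebra of \cite{GS1,GS2}.
\end{rem}

\end{document}
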